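\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\sS}{\mathsf S}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}\sf
{\Large Nonlinear stability and Glimm--Lax decay for dissipative}\vskip.2cm
{\Large hyperbolic systems in 1D with nonlocalized data}
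\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\begin{quote}\footnotesize
{\sf Abstract.}
We consider partially dissipative hyperbolic systems
\[
\partial_tu+\partial_xF(u)+G(u)=0
\]
near a spectrally stable constant state, for data of small size $\eta$ with no decay at infinity. The equilibrium system is assumed to be strictly hyperbolic, genuinely nonlinear and noncharacteristic. If it has at most two equations, or more generally no three-wave coupling at that state, we prove that the solution is global, remains $O(\eta)$, and has variation $O(\eta+|I|/t)$ on every interval $I$. No entropy or invariant region is needed. We also obtain the nonlinear $L^q$-$L^\infty$ rate $t^{-1/(q+1)}$, which is faster than the linear one, and we construct the Glimm--Lax solutions of the equilibrium system as zero relaxation limits.
\end{quote}

\tableofcontents

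\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_tu+\partial_xF(u)+G(u)=0,\qquad u(0,x)=u_0(x),\qquad x\in\R,
\end{equation}
where $F,G$ are smooth near $0\in\R^n$ and $G(0)=0$. The question is whether spectral stability of the state $0$ implies its stability under perturbations that are small but not localized.

For localized data the theory is well developed. With a convex entropy and the Shizuta--Kawashima condition \cite{SK}, small data in $H^s$ give global solutions \cite{HN,Yong}, whose large-time behavior is described in \cite{BHN}. Critical Besov spaces are treated in \cite{CD1,CD2}, and \cite{Sro} removes the entropy for data in $L^1\cap H^s$ in three or more dimensions. For the linearized system
\begin{equation}\label{eq:lin}
\cL_0u:=\partial_tu+A\partial_xu+Bu=0,\qquad A=F'(0),\quad B=G'(0),
\end{equation}
Mascia and Nguyen \cite{MN} obtain $L^p$-$L^q$ estimates in the whole range $1\le q\le p\le\infty$ under spectral hypotheses alone. For $q>1$, however, the quadratic terms of \eqref{eq:main} dominate the diffusion at large times. For bounded data of size $\eta$, perturbation of the linear estimates reaches only times of order $\eta^{-2}$. After that, the solution typically contains infinitely many interacting shock layers.

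Bounds that are uniform in time for such data are known for special systems with a monotone structure or an invariant region \cite{Nat,Serre}. For general systems, B\"arlin \cite{Bar} recently proved damping estimates in $L^\infty$, as a step toward a stability theory for nonlocalized perturbations. By scaling, a bound uniform in time is also a bound uniform in the relaxation time, which is the basic missing estimate in the passage to the equilibrium system \cite{Liu,CLL}.

For the equilibrium system itself there is the theorem of Glimm and Lax \cite{GL}, extended in \cite{BCM}. It says that a genuinely nonlinear system of two conservation laws with small $L^\infty$ data has a global small solution, whose variation per unit length decays like $1/t$. The uniform variation bounds of Bianchini and Bressan \cite{BB} for artificial viscosity, and of Bianchini \cite{Bia} for the Jin--Xin model, require data of small total variation. For $L^\infty$ data, Haspot and Jana \cite{HJ} have obtained Oleinik estimates for a class of Temple systems by artificial viscosity. We prove here that the Glimm--Lax estimates hold for \eqref{eq:main} itself, under the following assumptions.

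\smallskip
{\it {\bf Condition A.} {\sl [Hyperbolicity]} Near $0$, the matrix $F'(u)$ is diagonalizable, with real eigenvalues of constant multiplicities.}

{\it {\bf Condition B.} {\sl [Partial dissipativity]} In a splitting $u=(v,w)\in\R^m\times\R^{n-m}$, $1\le m<n$, one has $G=(0,G_2)$, and the eigenvalues of $B_2:=\partial_wG_2(0)$ have positive real part.}
\smallskip

Write $\pi u=v$, $\iota v=(v,0)$ and $\pi^\perp=I-\iota\pi$. Adding a linear function of $v$ to $w$, we may assume $B=\operatorname{diag}(0,B_2)$. The zeros of $G$ form a graph $u=U(v)=\iota v+O(|v|^2)$, and the equilibrium system is
\begin{equation}\label{eq:equi}
\partial_tv+\partial_xf(v)=0,\qquad f(v):=\pi F(U(v)).
\end{equation}

{\it {\bf Condition C.} {\sl [Reduced strict hyperbolicity]} The matrix $\Lambda:=f'(0)=\pi A\iota$ has real eigenvalues $c_1<\dots<c_m$, none of which is an eigenvalue of $A$.}

{\it {\bf Condition D.} {\sl [Uniform dissipativity]} For some $\theta>0$ and all $\xi\in\R$, the eigenvalues of $-(B+i\xi A)$ have real part at most $-\theta\xi^2/(1+\xi^2)$.}
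\smallskip

We choose the coordinates $v$ so that $\Lambda=\operatorname{diag}(c_1,\dots,c_m)$.
\smallskip

{\it {\bf Condition G.} {\sl [Genuine nonlinearity]} $\partial_i^2f_i(0)\ne0$ for every $i$.}

{\it {\bf Condition N.} {\sl [No three-wave coupling]} $\partial_j\partial_kf_i(0)=0$ whenever $i,j,k$ are distinct.}
\smallskip

Rescaling each $v_i$, we assume $\partial_i^2f_i(0)=1$. Condition {\bf N} is empty when $m\le2$. All six conditions hold for the Broadwell model near a Maxwellian at rest. They also hold for the Jin--Xin model of any strictly hyperbolic, genuinely nonlinear $2\times2$ system, under the strict subcharacteristic condition. Data are measured in the uniformly local norm $\|h\|_{H^s_\ul}=\sup_x\|h\|_{H^s(x-1,x+1)}$, so that small data in $W^{3,\infty}$ are allowed.

\begin{theorem}[Stability and decay of the variation]\label{th:1}
Assume {\bf A}, {\bf B}, {\bf C}, {\bf D}, {\bf G} and {\bf N}. There are $\eta_0,C>0$ such that, if $\|u_0\|_{H^3_\ul}\le\eta\le\eta_0$, then \eqref{eq:main} has a unique global classical solution bounded in $H^3_\ul$. For all $t>0$ and all intervals $I$,
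\begin{equation}\label{eq:th1}
\|u(t)\|_{H^3_\ul}\le C\eta,\qquad
\int_I\bigl(|\partial_xu|+|\partial_tu|\bigr)(t,x)\,dx\le C\Bigl(\eta+\frac{|I|}t\Bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Nonlinear decay rate]\label{th:2}
Under the same conditions, let $1<q<\infty$. There are $\eta_q,C_q>0$ with the following property. Suppose that $\|u_0\|_{H^3_\ul}\le\eta_q$ and that, for some $N\ge1$, one has $|\int_I\pi u_0\,dx|\le N|I|^{1-1/q}$ for all intervals $I$. Then
\[
\|u(t)\|_{H^3_\ul}\le C_q\,N^{\frac q{q+1}}\,t^{-\frac1{q+1}},\qquad t>0.
\]
In particular, this holds with $N=1+\|\pi u_0\|_{L^q}$, however large this norm is.
\end{theorem}

The exponent $1/(q+1)$ is that of the inviscid Burgers equation. It exceeds the exponent $1/(2q)$ of the linear diffusion waves in \cite{MN}.

\begin{theorem}[Zero relaxation limit]\label{th:3}
Under the same conditions, let $u^\varepsilon$ solve
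\[
\partial_tu^\varepsilon+\partial_xF(u^\varepsilon)+\varepsilon^{-1}G(u^\varepsilon)=0,\qquad u^\varepsilon(0)=u_0^\varepsilon,
\]
where $\|u^\varepsilon_0(\varepsilon\,\cdot)\|_{H^3_\ul}\le\eta\le\eta_0$ and $\pi u_0^\varepsilon\to v_0$ in distributions. Then $\|u^\varepsilon\|_{L^\infty}\le C\eta$ and the second bound in \eqref{eq:th1} hold uniformly in $\varepsilon$. Along a subsequence $\varepsilon\to0$, $u^\varepsilon\to U(v)$ in $L^1_{\rm loc}$, where $v$ is a weak solution of \eqref{eq:equi} with datum $v_0$ and
\[
\|v\|_{L^\infty}\le C\eta,\qquad \operatorname{TV}(v(t);I)\le C(\eta+|I|/t).
\]
If \eqref{eq:equi} has an entropy with positive definite Hessian, then, for $\eta$ small enough, $v$ satisfies the corresponding entropy inequality in $t>0$.
\end{theorem}

Every $v_0$ that is small in $L^\infty$ is covered, by mollifying $\iota v_0$ at scale $\varepsilon$. We do not address uniqueness of the limit. For $m\ge3$, three-wave resonance can amplify small solutions of conservation laws by arbitrarily large factors \cite{JMR}; see also \cite{Che} on the role of the quadratic interaction coefficients. Condition {\bf N} excludes this mechanism, but we do not claim that it is necessary.

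From \cite{BB} we take the idea of decomposing the gradient so that all source terms vanish on traveling waves, and of controlling these terms by transversal, length and area functionals. Here we write the equation for $v$ as $\partial_tv=-\cA\,\partial_xv$, where $\cA$ is a nonlocal operator close to $\Lambda$, and apply all powers of $\cA$ to $\partial_xv$. The norm of the resulting sequence satisfies a dissipative balance law, which replaces the maximum principle. Decay comes from an analogue of the function $t\partial_xv-1$, which solves the linearized Burgers equation.

Section \ref{sec:lin} contains the linear estimates. The gradient is decomposed in Section \ref{sec:dec}, and the interactions are estimated in Section \ref{sec:int}. Section \ref{sec:ole} proves an inequality of Oleinik type, from which the theorems are deduced in Section \ref{sec:proof}. Two auxiliary lemmas are proved in the appendix.

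\subsection*{Notations and Definitions}
We write $y=(t,x)$, $\nabla=(\partial_t,\partial_x)$, and $y'\prec y$ if $t'\le t$. The basis of $\R^m$ is $(e_i)$. The eigenvalues of $f'(v)$ are $\lambda_i(v)$, with eigenvectors $r_i(v)$ whose $i$-th component is $1$. For a given $u$, the linearized operator is
\[
\cL h=\partial_th+\partial_x(F'(u)h)+G'(u)h .
\]
For $b>0$ let $\varphi_x(x')=\exp(-b\sqrt{1+(x'-x)^2})$ and
\[
\|h\|_{s,y}=\sup_{t'\le t}e^{-b(t-t')}\|\varphi_x\,h(t')\|_{H^s}.
\]
The same norm with $2b$ in place of $b$ is $\|h\|'_{s,y}$. We drop $y$ from inequalities that hold for every $y$.

Local existence and uniqueness in $H^3_\ul$, and continuation while this norm stays small, follow from \cite{Kato}, since {\bf A} provides a smooth symmetrizer. Mollification preserves our hypotheses on $u_0$, and the estimates pass to the limit. We therefore work with solutions all of whose derivatives are bounded on finite time intervals.

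\section{Linear estimates}\label{sec:lin}

By {\bf B} and {\bf C}, the $m$ eigenvalues of $-(B+\zeta A)$ that vanish at $\zeta=0$ are analytic there, and so are their eigenprojections (see \cite[Sections 2 and 5]{MN}). They have the form
\begin{equation}\label{eq:eig}
-c_j\zeta+d_j\zeta^2+O(\zeta^3),\qquad d_j=D_{jj},\quad D:=A_{12}B_2^{-1}A_{21},
\end{equation}
with projections $\iota e_je_j^T\pi+O(\zeta)$. Condition {\bf D} gives $d_j>0$.

Let $A=\sum a_lQ_l$ be the spectral decomposition of $A$. For large $|\xi|$, a change of basis $I+O(1/\xi)$ brings $B+i\xi A$ to block diagonal form, with blocks $i\xi a_l+Q_lBQ_l+O(1/\xi)$. Hence, by {\bf D},
\begin{equation}\label{eq:hf}
\text{the eigenvalues of $Q_lBQ_l$ on $\operatorname{ran}Q_l$ have real part at least $\theta$.}
\end{equation}

\begin{lemma}[Fundamental solution]\label{lem:sg}
Let $\Gamma(t)$ be the solution operator of \eqref{eq:lin}, and let $X=L^2$ or $L^2_\ul$. Then $\|\Gamma(t)h\|_X\le C\|h\|_X$ and
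\begin{align*}
\|\pi^\perp\Gamma(t)h\|_X+\|\Gamma(t)\pi^\perp h\|_X&\le C(1+t)^{-1/2}\|h\|_X,\\
\|\Gamma(t)h_x\|_X&\le C(1+t)^{-1/2}(\|h\|_X+\|h_x\|_X).
\end{align*}
\end{lemma}

\begin{proof}
Cut off the branches \eqref{eq:eig} near $\xi=0$. Translate the $j$-th kernel $K$ by $c_jt$ and use $\|K\|_{L^1}^2\le C\|\hat K\|_{L^2}\|\partial_\xi\hat K\|_{L^2}$. This gives $\|K\|_{L^1}\le C$. Each of $\partial_x$ and $\pi^\perp$ contributes a smooth factor $O(\xi)$, hence a factor $(1+t)^{-1/2}$.

The rest of the symbol is $O(e^{-ct})$ uniformly in $\xi$, by {\bf B}, {\bf D} and \eqref{eq:hf}. By Duhamel's formula, so are its first two $\xi$-derivatives. Such a multiplier has norm $O(e^{-ct})$ on $L^2$. It has norm $O(e^{-ct}(1+k)^{-2})$ between the $L^2$ spaces of two unit intervals at distance $k$, which gives the bound on $L^2_\ul$.
\end{proof}

The next estimate is of a known type \cite{MZ,Bar}. Its proof is in the appendix.

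\begin{lemma}[Damping]\label{lem:damp}
Let $b$ and $\|u\|_{H^3_\ul}+\|u_t\|_{L^\infty}$ be small, let $s\in\{1,2\}$ and let $\cL h=g$. With $c,C$ independent of $b$, and $\varphi=\varphi_x$ for any $x$,
\[
\|\varphi h(t)\|_{H^s}\le Ce^{-c(t-t_0)}\|\varphi h(t_0)\|_{H^s}
+C\sup_{t_0\le t'\le t}e^{-c(t-t')}\bigl(\|\varphi h(t')\|_{L^2}+\|\varphi g(t')\|_{H^s}\bigr).
\]
\end{lemma}

\begin{lemma}[Diffusive time scale]\label{lem:short}
If $u$ solves \eqref{eq:main} and $\|u\|_{H^3_\ul}\le\delta$ on $[0,t]$, with $\delta$ small, then
\[
\|u(t)\|_{H^3_\ul}+(1+t)^{1/2}\|u_x(t)\|_{H^2_\ul}\le Ce^{C\delta^2t}\|u(0)\|_{H^3_\ul}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the supremum of the left side over $[0,t]$. We have $\cL_0u=\partial_xn_1+\pi^\perp n_2$, where $n_1,n_2$ vanish to second order at $u=0$. At time $t'\le t$,
\[
\|n_k\|_{H^1_\ul}+(1+t')^{1/2}\|\partial_xn_k\|_{H^1_\ul}\le C\delta X .
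\]
Duhamel's formula for $u$ and $u_x$, with Lemma \ref{lem:sg}, gives
\[
\|u(t')\|_{L^2_\ul}+(1+t')^{1/2}\|u_x(t')\|_{L^2_\ul}\le C\|u(0)\|_{H^3_\ul}+C\delta(1+t)^{1/2}X .
\]
Since $\cL u_x=0$, Lemma \ref{lem:damp} gives the same bound for $X$. This proves the claim for $\delta^2t\le c$. Iteration gives the general case.
\end{proof}

We next add a weak damping of the conserved variables. Let $\mu>0$ be small and set $b=\mu^2$. Let $u$ be a function, not necessarily a solution, that vanishes for $t\le t_0$ and satisfies $\|u\|_{H^3_\ul}+\|u_t\|_{L^\infty}\le\mu^2$. For $g$ bounded in $H^s_\ul$ and constant on $\{t\le t_0\}$, let $h=\cR g$ be the solution of
\[
(\cL+\mu\iota\pi)h=g,\qquad h=(B+\mu\iota\pi)^{-1}g\quad\text{for }t\le t_0 .
\]

\begin{lemma}[Resolvent]\label{lem:res}
For $s=1,2$, with $C$ independent of $\mu$,
\[
\mu\|\cR g\|_s+\sqrt\mu\,\|\pi^\perp\cR g\|_0\le C\bigl(\|g\|_0+\mu\|g\|_s\bigr).
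\]
The same holds for the primed norms, and for $\ell^2$-valued functions.
\end{lemma}

\begin{proof}
The function $\tilde h=e^{bt}\varphi_xh$ solves $(\cL_0+\mu)\tilde h=e^{bt}\varphi_xg+\mu\pi^\perp\tilde h+r$, where $\|r\|_{L^2}\le C\mu^2\|\tilde h\|_{H^1}$. Lemmas \ref{lem:sg} and \ref{lem:damp}, applied from time $-\infty$, give
\begin{align*}
\mu\|h\|_0+\sqrt\mu\,\|\pi^\perp h\|_0&\le C(\|g\|_0+\mu\|\pi^\perp h\|_0+\mu^2\|h\|_1),\\
\|h\|_s&\le C(\|h\|_0+\|g\|_s+\mu\|h\|_s).
\end{align*}
The claim follows for small $\mu$. Only Plancherel's theorem and energy estimates are used, so the proof covers $\ell^2$-valued functions.
\end{proof}

For a solution $u$ of \eqref{eq:main}, we measure the gradient near $y$ by
\[
\cG(y)=\|\mathbf 1_{t\ge0}\nabla u\|_{2,y}.
\]

\begin{lemma}[Control by the conserved variables]\label{lem:slave}
Fix a small $\mu$. If $\|u\|_{H^3_\ul}$ is small enough on $[0,t]$, then for every interval $I$
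\[
\int_I\cG(t,x)\,dx\le C\sup_{t/2\le t'\le t}\ \sup_{|I'|=|I|}\int_{I'}|v_x(t',x)|\,dx+C|I|e^{-bt/4}.
\]
In particular, $\cG(t,x)\le C\sup_{t/2\le t'\le t}\|v_x(t')\|_{L^\infty}+Ce^{-bt/4}$.
\end{lemma}

\begin{proof}
Let $\chi_0(t)$ increase from $0$ to $1$ on $[0,1]$, let $\chi(t)=\chi_0(t-1)$, and build $\cR$ on $\chi_0u$. For $h=u_x$ or $u_t$ we have $\cL h=0$ for $t\ge1$, so
\begin{equation}\label{eq:repr}
\chi h=\cR(\mu\iota\pi\chi h+\chi'h).
\end{equation}
Lemma \ref{lem:res} gives $\|\chi h\|_2\le C\|\chi\pi h\|_0+Ce^{-bt}$. Since $|v_t|\le C|u_x|$, it follows that $\cG(y)\le C\|\chi v_x\|_{0,y}+Ce^{-bt}$.

On a unit square $Q=[t'-1,t']\times J$, compactness of the trace map gives, for every $\epsilon>0$,
\[
\|v_x(t')\|_{L^2(J)}\le\epsilon\|\nabla v_x\|_{L^2(Q)}+C_\epsilon\|v_x\|_{L^1(Q)}.
\]
Take the weighted $\ell^2$ norm over $J$. The first term contributes at most $C\epsilon\,\cG(y)$ and is absorbed. Thus
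\[
\cG(y)\le C\iint_{0\le t'\le t}e^{-b|y-y'|}|v_x(y')|\,dy'+Ce^{-bt}.
\]
Integrate over $I$ and split the time integral at $t/2$.
\end{proof}

\section{Decomposition of the gradient}\label{sec:dec}

In Sections \ref{sec:dec}--\ref{sec:ole}, $u$ is a solution on $[0,4T]$. We set $R=\delta T$ and assume that, for $T\le t\le4T$,
\begin{equation}\label{eq:H}
\|u(t)\|_{H^3_\ul}\le\delta\le\kappa,\qquad \delta^2T\ge\frac1\kappa,\qquad \cG\le\kappa\delta,\qquad \sup_{|I|=R}\int_I\cG(t,x)\,dx\le M\delta .
\end{equation}
The parameters are chosen in this order. First $a>0$ is small, depending only on the system. Then $\mu$ is small depending on $a$, and $b=\mu^2$. The constant $M$ is arbitrary, and $\kappa$ is small depending on all of these. We put $\beta=\kappa^{1/4}$. Unless stated otherwise, constants may depend on $a,\mu,M$, but not on $\kappa,\delta,T$.

On $\ell^2=\{X=(X_k)_{k\ge0}\}$ define
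\[
(\sS X)_k=aX_{k+1},\qquad \be_z=\bigl((z/a)^k\bigr)_{k\ge0}\quad(|z|<a).
\]
Then $\|\sS\|=a$, $\sS\be_z=z\be_z$ and $|\sS X|=a|X-X_0\be_0|$.

\subsection{The wave sequences}
Let $\chi_0(t)$ increase from $0$ to $1$ on $[T,T+1]$, and let $\chi(t)=\chi_0(t-1)$. The operators $\cL,\cR$ and the derivatives of $F,G$ are taken at $\chi_0u$. Set
\[
\cT=\mu\cR\iota,\qquad \cA=\Lambda+(\pi F'-\Lambda\pi)\cT,\qquad \cD=\partial_t+\partial_x\cA,\qquad p=\chi v_x .
\]
The errors due to the cutoffs are measured by $\cG_0(y)=\|\mathbf 1_{[T,T+2]}\nabla u\|_{2,y}$. Identity \eqref{eq:repr} and the equation $v_t=-\pi F'u_x$ give, in the norm $\|\cdot\|_2$,
\begin{equation}\label{eq:slow}
\chi u_x=\cT p+O(\cG_0),\qquad \chi v_t=-\cA p+O(\cG_0),\qquad \chi u_t=-\cT\cA p+O(\cG_0).
\end{equation}
Hence $\|\cD p\|_1\le C\cG_0$.

We have $\pi F'-\Lambda\pi=\pi A\pi^\perp+O(\delta)$. By Lemma \ref{lem:res}, $\cA-\Lambda$ therefore has norm $O(\sqrt\mu)$ for each of the norms $\|\cdot\|_{0,y}+\sqrt\mu\|\cdot\|_{s,y}$, $s=1,2$, primed or not. We fix $\mu$ so that this norm is at most $a/4$. Let $\Pi_i$ be the Riesz projection of $\cA$ for the circle $|z-c_i|=a/2$. Then $\sum\Pi_i=I$, and Cauchy's formula gives
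\begin{equation}\label{eq:pow}
\|a^{-k}(\cA-c_i)^k\Pi_i\|\le 2^{1-k}.
\end{equation}
Define the sequences
\[
\bp^i=\bigl(a^{-k}(\cA-c_i)^k\Pi_i\,p\bigr)_{k\ge0},\qquad H^i=\cT\bp^i .
\]
They vanish for $t\le T+1$. They satisfy $\cA\bp^i=(c_i+\sS)\bp^i$ and $\|H^i\|_2\le C\cG$. By \eqref{eq:slow}, in the norm $\|\cdot\|_2$,
\begin{equation}\label{eq:dec}
\chi_0u_x=\sum_jH^j_0+O(\cG_0),\qquad \chi_0u_t=-\sum_j\bigl((c_j+\sS)H^j\bigr)_0+O(\cG_0).
\end{equation}
Let $P_i(y)\in\ell^2$ be the $i$-th component of $\pi H^i(y)$. Let $p_i$ be the entry of $P_i$ with index $0$, and let $\rho_i=|P_i|\le C\cG$.

On a traveling wave of speed $c_i+z$, and without cutoffs, one would have $\bp^i=\be_z\otimes v_x$. So $\rho_i$ is a density of $i$-waves, and $c_i+\sS$ plays the role of their speed.

\subsection{The source terms}
Set
\[
s^i=\cD\bp^i,\qquad \tilde s^i=\partial_tH^i+(c_i+\sS)\partial_xH^i,
\]
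\[
\Sigma_i(y)=\|s^i\|'_{1,y}+\|\tilde s^i\|'_{1,y},\qquad \Sigma=\cG_0+\sum_i\Sigma_i .
\]
Consider bilinear maps $\cQ(h,H)$, where $h$ is an $\R^n$-valued function and $H$ is a sequence of such functions. We call $\cQ$ \emph{admissible} if $\|\cQ(h,H)\|'_1\le C\|h\|_2\|H\|_2$ and if, for constant arguments,
\[
\|\cQ(h,H)-\cQ^0(h,H)\|'_1\le C\delta|h||H|,
\]
where $\cQ^0$ is a bounded bilinear map with constant values. We write
\[
\cQ[H^j]=\cQ(\chi_0u_t,H^j)+\cQ\bigl(\chi_0u_x,(c_j+\sS)H^j\bigr),\qquad \mathbf n_j=\be_0\otimes\iota e_j .
\]

\begin{lemma}\label{lem:alg}
Each of $s^i$ and $\tilde s^i$ has the form $\sum_j\cQ_{ij}[H^j]+O(\cG_0)$ in the norm $\|\cdot\|_1'$. The maps $\cQ_{ij}$ are admissible, and $\cQ^0_{ij}(\iota e_k,\mathbf n_j)=0$ if $i,j,k$ are distinct. In particular, $\Sigma\le C(\cG^2+\cG_0)$.
\end{lemma}

\begin{proof}
Let $\partial$ be $\partial_t$ or $\partial_x$, and let $g$ vanish for $t\le T+1$. Differentiating the equation for $\cT g$ gives $[\partial,\cT]g=\cQ_\cT(\chi_0\partial u,\cT g)$ and $[\partial,\cA]g=\cQ_\cA(\chi_0\partial u,\cT g)$, where
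\begin{align*}
\cQ_\cT(h,H)&=-\cR\bigl(\partial_x(F''(h,H))+G''(h,H)\bigr),\\
\cQ_\cA(h,H)&=\pi F''(h,H)+(\pi F'-\Lambda\pi)\cQ_\cT(h,H).
\end{align*}
Together with $[\partial,(z-\cA)^{-1}]=(z-\cA)^{-1}[\partial,\cA](z-\cA)^{-1}$, this shows that $\bp^i$ and $H^i$ are $C^1$, with derivatives bounded in $H^1_\ul(\ell^2)$.

By the resolvent identity, $\cR$ and $(z-\cA)^{-1}$ act on constants as $(B+\mu\iota\pi)^{-1}$ and $(z-\Lambda)^{-1}$, up to $O(\delta)$. So $\cQ_\cT$, $\cQ_\cA$ and their compositions with the operators below are admissible. Moreover,
\begin{equation}\label{eq:Q0}
\cQ_\cA^0(\iota e_k,\mathbf n_j)=\be_0\otimes\bigl(\pi F''(0)-A_{12}B_2^{-1}G_2''(0)\bigr)(\iota e_k,\iota e_j)=\be_0\otimes f''(0)(e_k,e_j).
\end{equation}

Apply $\cD$ to $(c_j+\sS)\bp^j=\cA\bp^j$. Since $[\cD,\cA]=[\partial_t,\cA]+[\partial_x,\cA]\cA$, we get
\[
(c_j+\sS-\cA)s^j=\cQ_\cA[H^j].
\]
For $i\ne j$ and small $a$, the operator on the left is invertible on $\operatorname{ran}\Pi_i$. This expresses $\Pi_is^j$ in terms of $\Pi_i\cQ_\cA[H^j]$. For $i=j$ we obtain the recursion
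\[
\Pi_is^i_{k+1}=a^{-1}(\cA-c_i)\Pi_is^i_k+a^{-1}\Pi_i\cQ_\cA[H^i]_k,\qquad
\Pi_is^i_0=\Pi_i\cD p-\sum_{j\ne i}\Pi_is^j_0 .
\]
Its solution operator is bounded on $\ell^2$ by \eqref{eq:pow}. Finally, $\tilde s^i=\cT s^i+\cQ_\cT[H^i]$.

This gives the stated form. For $j\neq i$, the sequence $H^j$ enters $s^i$ and $\tilde s^i$ only through $\Pi_i\cQ_\cA[H^j]$. The vanishing of $\cQ^0_{ij}(\iota e_k,\mathbf n_j)$ thus follows from \eqref{eq:Q0} and {\bf N}.
\end{proof}

\subsection{An equation in the space variable}
Let $e^i=\bp^i-\pi H^i$. By the definitions of $\cT$ and $\cA$,
\[
\cL H^i=\mu\iota e^i,\qquad \cA\bp^i=\Lambda e^i+\pi F'H^i .
\]
The first $m$ rows of the first identity give $(\partial_t+\Lambda\partial_x+\mu)e^i=s^i$, so $\|e^i\|_1'\le C\Sigma_i$. Eliminating $\partial_tH^i$, we find
\begin{equation}\label{eq:ode}
\begin{aligned}
\partial_x\bigl((F'-c_i-\sS)H^i\bigr)+G'H^i&=\mu\iota e^i-\tilde s^i,\\
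\pi(F'-c_i-\sS)H^i&=(c_i+\sS-\Lambda)e^i .
\end{aligned}
\end{equation}
This is a linearized traveling wave equation with the speed replaced by $c_i+\sS$. The next lemma, proved in the appendix, reduces it to one component.

\begin{lemma}[Center direction]\label{lem:center}
There are $a_0,c_0,C_0>0$ and bounded holomorphic functions $\mathsf r_i^0(z)=\iota e_i+O(z)$ and $\cM_i^0(z)=-z/d_i+O(z^2)$ on $|z|<a_0$, depending only on the system, with the following property. There are functions $\mathsf r_i(y,z)$ and $\cM_i(y,z)$, holomorphic on $|z|<a_0$ and real for real $z$, with
\[
|\mathsf r_i-\mathsf r^0_i|+|\cM_i-\cM_i^0|\le C_0\delta ,
\]
for which the following holds when $a\le a_0/2$. Fix $y=(t,x)$. Let $H$ be a bounded $C^1$ function of $x'$ with values in $\ell^2\otimes\R^n$ such that, at time $t$,
\[
\bigl|\partial_{x'}((F'-c_i-\sS)H)+G'H\bigr|+\bigl|\pi(F'-c_i-\sS)H\bigr|\le\Delta\,e^{c_0|x'-x|}.
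\]
Then the $i$-th component $P$ of $\pi H$ satisfies, at $x'=x$,
\[
H=\mathsf r_i(y,\sS)P+O(\Delta),\qquad \partial_xP=\cM_i(y,\sS)P+O(\Delta).
\]
\end{lemma}

We may assume $2b\le c_0$. The lemma then applies to \eqref{eq:ode} and gives
\begin{equation}\label{eq:P}
\begin{gathered}
H^i=\mathsf r_i(y,\sS)P_i+O(\Sigma_i)=P_i\otimes\iota e_i+O(\delta\rho_i+|\sS P_i|+\Sigma_i),\\
\partial_xP_i=\cM_i(y,\sS)P_i+O(\Sigma_i),\qquad \partial_tP_i+(c_i+\sS)\partial_xP_i=O(\Sigma_i).
\end{gathered}
\end{equation}

\section{Interaction estimates}\label{sec:int}

\subsection{The dissipation inequality}
In this subsection $\sS$ is any operator of norm at most $a$ on a real Hilbert space, and the constants depend only on the system. Let $K_0=2(C_0+1)\max d_i$. For $X\ne0$ put
\[
\hat X=\frac X{|X|},\qquad \sigma=\langle\hat X,\sS\hat X\rangle,\qquad \nu=|(\sS-\sigma)\hat X|,\qquad \varsigma=(|\sigma|-K_0\delta)_+,
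\]
and
\[
E(X)=|X|(\nu^2+\varsigma^4).
\]
For $X=0$ all these quantities are set to zero. Since $|\sS\hat X|\le K_0\delta+\varsigma+\nu$,
\begin{equation}\label{eq:steep}
|\sS X|\le3\epsilon|X|+\epsilon^{-3}E(X)\qquad\text{for }K_0\delta\le\epsilon\le1 .
\end{equation}

\begin{lemma}\label{lem:key}
Let $\cM(x,z)$ be holomorphic on $|z|<a_0$, real for real $z$, and within $(C_0+1)\delta$ of $\cM_i^0$. There is a Lipschitz function $J(X)=|X|(\sigma+O(\varsigma^3))$, with $|J(X)|\le2a|X|$, such that every $C^1$ solution of $X_x=\cM(x,\sS)X+g$ satisfies almost everywhere
\[
\langle\hat X,\sS X_x\rangle\ge\partial_xJ(X)+cE(X)-C|g||\sS\hat X| .
\]
\end{lemma}

\begin{proof}
Both sides vanish almost everywhere on $\{X=0\}$, so let $X\ne0$. Put $Y=(\sS-\sigma)\hat X$, which is orthogonal to $\hat X$. Factoring $z-\sigma$ out of $\cM(x,z)-\cM(x,\sigma)$ gives
\[
\cM(x,\sS)\hat X=\cM(x,\sigma)\hat X-Y/d_i+O(a\nu).
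\]
Therefore
\[
|X|\hat X_x=-|X|Y/d_i+O(a\nu|X|+|g|),\qquad |X|_x=\cM(x,\sigma)|X|+O(\nu|X|+|g|).
\]
For small $a$, the first identity yields
\begin{equation}\label{eq:k1}
\langle\hat X,\sS X_x\rangle-\partial_x(\sigma|X|)=-|X|\langle\hat X_x,Y\rangle\ge\frac{|X|\nu^2}{2d_i}-C\nu|g| .
\end{equation}
It also gives $|X||\sigma_x|\le C(\nu|X|+|g|)$.

Let $\zeta=\operatorname{sgn}(\sigma)\varsigma^3$. By the choice of $K_0$, we have $\zeta\,\cM(x,\sigma)\le-\varsigma^4/(2d_i)$. Hence
\begin{equation}\label{eq:k2}
-\partial_x(\zeta|X|)\ge\frac{|X|\varsigma^4}{2d_i}-C\varsigma^2(\nu|X|+|g|)\ge\frac{|X|\varsigma^4}{4d_i}-C|X|\nu^2-C\varsigma^2|g| .
\end{equation}
Add a small multiple $c'$ of \eqref{eq:k2} to \eqref{eq:k1}, and set $J=|X|(\sigma+c'\zeta)$. Since $\nu,\varsigma\le|\sS\hat X|$, the claim follows.
\end{proof}

\subsection{Pointwise bounds for the sources}
Let $\sigma_i,\nu_i$ be the quantities associated with $X=P_i$, and let $E=\sum_iE(P_i)$. With $b'=b/4$, define
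\[
h^\sharp(y)=\sum_{\alpha\in\mathbb Z_{\ge0}\times\mathbb Z}e^{-b'|\alpha|}h(y-\alpha).
\]
We shall use the following densities, all of which vanish for $t<T$:
\begin{align*}
\cE&=\beta^{-3}(E+\Sigma)^\sharp,& \Theta&=\beta\sum_j\rho_j+\cE,\\
\Upsilon&=\sum_{j\ne k}\rho_j\rho_k,& \Omega&=\sum_j(\rho_j^2\nu_j)^\sharp+\beta\Upsilon+\kappa\delta\,\cE+\cG_0 .
\end{align*}
Here $\Upsilon$ measures transversal interactions. The terms $\Theta$ and $\Omega$ will be the errors at the linear and the quadratic level.

\begin{lemma}\label{lem:loc}
For all $i$ and $y$,
\begin{align}
\|H^i-p_i(y)\mathbf n_i\|_{2,y}&\le C(\beta\rho_i+\cE)(y),\label{eq:loc1}\\
\|H^i\|_{2,y}\,\|(\sS-\sigma_i(y))H^i\|_{2,y}&\le C\bigl((\rho_i^2\nu_i)^\sharp+\kappa\delta\,\cE\bigr)(y).\label{eq:loc2}
\end{align}
\end{lemma}

\begin{proof}
We drop the index $i$.

{\bf Step 1: unit scale.} Let $y'\prec y''$ and $|y'-y''|\le2$. Then $\Sigma(y')\le C\Sigma(y'')$. By \eqref{eq:P}, both $X=P$ and $X=(\sS-z)P$, for constant $|z|\le a$, satisfy $|\nabla X|\le C(|X|+\Sigma)$. Also $\rho\nu=\min_{z\in\R}|(\sS-z)P|$. So each of $h=\rho,\ |\sS P|,\ \rho\nu$ satisfies
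\begin{equation}\label{eq:unit}
h(y')\le C(h+\Sigma)(y''),\qquad h(y'')\le Ch(y')+C\Sigma(y'').
\end{equation}

Now fix $y$, and write $\cE=\cE(y)$. For $y'\prec y$ put $\ell=|y-y'|$. Choose a lattice point $y''=y-\alpha$ as above, and use \eqref{eq:steep} at $y''$ with $\epsilon=\beta$. This gives
\begin{equation}\label{eq:flat}
(|\sS P|+\Sigma)(y')\le C\beta\rho(y')+Ce^{b'\ell}\cE .
\end{equation}

{\bf Step 2: proof of \eqref{eq:loc1}.} By \eqref{eq:P}, $|\nabla P(y')|$ obeys the bound \eqref{eq:flat} too. We may assume $C\beta\le b'$. Gronwall's lemma on the segment $[y,y']$, in both directions, gives
\begin{equation}\label{eq:gron}
|P(y')-P(y)|\le Ce^{2b'\ell}(\beta\rho(y)+\cE),\qquad \rho(y)\le e^{b'\ell}\rho(y')+Ce^{2b'\ell}\cE .
\end{equation}
Since $|P-p\,\be_0|=|\sS P|/a$, it follows from \eqref{eq:P} that $X=H-p(y)\mathbf n$ is bounded at $y'$ by $Ce^{2b'\ell}(\beta\rho(y)+\cE)$.

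The function $X$ solves the first equation of \eqref{eq:ode}, with a right side that is $O(\Sigma(y')+\delta\rho(y))$ in $H^1(x'-1,x'+1)$. The operator $F'-c_i-\sS$ is invertible by {\bf C}. So the same bound holds for the norm of $X(t')$ in $H^2(x'-1,x'+1)$. As $2b'<b$, this proves \eqref{eq:loc1}.

{\bf Step 3: proof of \eqref{eq:loc2}.} Let $L=\sup_{y'\prec y}e^{-3b'\ell}(\rho\nu)(y')$. Let $Y(y')$ be the component of $P(y')$ orthogonal to $P(y)$. By \eqref{eq:P}, each first derivative of $P$ equals $kP+O(\rho\nu+\Sigma)$, with a scalar $k=O(\delta+|\sigma|)$. Using $|\sigma|\rho\le|\sS P|$, $|Y|\le\rho$ and \eqref{eq:flat}, we find
\[
|\nabla Y|\le C\beta|Y|+Ce^{3b'\ell}(L+\cE),\qquad Y(y)=0 .
\]
Hence $|Y(y')|\le Ce^{3b'\ell}(L+\cE)$, and
\[
|(\sS-\sigma(y))P(y')|\le\rho(y')\nu(y)+C|Y(y')|\le Ce^{3b'\ell}(L+\cE).
\]
As in Step 2, this gives $\|(\sS-\sigma(y))H\|_{2,y}\le C(L+\cE)$. We also have $\|H\|_{2,y}\le C(\rho(y)+\cE)$. Since $L$ and $\|H\|_{2,y}$ are $O(\kappa\delta)$, the left side of \eqref{eq:loc2} is at most $C(\rho(y)L+\kappa\delta\,\cE)$. Finally, \eqref{eq:unit} and the second bound in \eqref{eq:gron} give
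\[
\rho(y)L\le C\sup_\alpha e^{-3b'|\alpha|}\rho(y)(\rho\nu+\Sigma)(y-\alpha)\le C(\rho^2\nu)^\sharp(y)+C\kappa\delta\,\cE.\qedhere
\]
\end{proof}

By \eqref{eq:dec} and \eqref{eq:loc1}, in the norm $\|\cdot\|_{2,y}$,
\begin{equation}\label{eq:grad}
\chi_0u_x=\sum_jp_j(y)\iota e_j+O(\Theta(y)),\qquad \chi_0u_t=-\sum_jc_jp_j(y)\iota e_j+O(\Theta(y)).
\end{equation}

\begin{lemma}\label{lem:source}
If $\cQ$ is admissible, then, in the norm $\|\cdot\|'_{1,y}$,
\begin{equation}\label{eq:Qlead}
\cQ[H^j]=\sum_{k\ne j}(c_j-c_k)\,p_j(y)p_k(y)\,\cQ^0(\iota e_k,\mathbf n_j)+O(\Omega(y)).
\end{equation}
Consequently, with constant vectors $\mathbf c_{ik}\in\ell^2$,
\begin{equation}\label{eq:source}
\Sigma_i\le C\Bigl(\rho_i\sum_{k\ne i}\rho_k+\Omega\Bigr),\qquad
\partial_tP_i+(c_i+\sS)\partial_xP_i=\sum_{k\ne i}p_ip_k\,\mathbf c_{ik}+O(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dec}, up to $O(\cG_0)$,
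\[
\cQ[H^j]=\sum_k\Bigl\{\cQ\bigl(H^k_0,(c_j+\sS)H^j\bigr)-\cQ\bigl(((c_k+\sS)H^k)_0,H^j\bigr)\Bigr\}.
\]
By bilinearity, the term $k=j$ does not change if $c_j+\sS$ is replaced by $\sS-\sigma_j(y)$ in both places. It is then $O(\Omega)$ by \eqref{eq:loc2}.

For $k\ne j$, replace $H^j$ and $H^k$ by $p_j(y)\mathbf n_j$ and $p_k(y)\mathbf n_k$, which are annihilated by $\sS$. All factors are $O(\kappa\delta)$, so \eqref{eq:loc1} bounds the error by $C(\beta\rho_j\rho_k+\kappa\delta\,\cE)$. Replacing $\cQ$ by $\cQ^0$ costs $C\delta\rho_j\rho_k$. This proves \eqref{eq:Qlead}. Lemma \ref{lem:alg} then gives \eqref{eq:source}.
\end{proof}

\subsection{Integral bounds}
For $t_1\in[2T,4T]$ and $x_1\in\R$, set
\[
\omega(t,x)=e^{-(t_1-t+|x-x_1|)/R},\qquad \av h=\int_T^{t_1}\!\!\int_\R\omega h\,dx\,dt .
\]
By \eqref{eq:H}, $R\ge1/\kappa=\beta^{-4}$ and $\av{\rho_i}\le C\delta R$. Since $R$ is large, $\av{h^\sharp}\le C\av h$ for $h\ge0$ vanishing for $t<T$. Since $\cG_0(t,x)\le Ce^{-b(t-T)}\cG(T+2,x)$, we also have $\av{\cG_0}\le C\delta e^{-1/\delta}\le C\beta\delta^2$.

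\begin{proposition}[Interaction estimates]\label{prop:int}
Uniformly in $(t_1,x_1)$,
\[
\av\Upsilon+\av\Sigma\le C\delta^2,\qquad \av\Omega\le C\beta\delta^2,\qquad \av\Theta\le C\beta\delta R .
\]
\end{proposition}

\begin{proof}
In the integrations by parts below, the boundary term at $t=T$ vanishes and the one at $t=t_1$ has a favorable sign.

{\bf Step 1: length.} By \eqref{eq:P} and Lemma \ref{lem:key},
\begin{equation}\label{eq:len}
\partial_t\rho_i+\partial_x\bigl(c_i\rho_i+J(P_i)\bigr)+cE(P_i)\le C\Sigma .
\end{equation}
Testing with $\omega$ gives $\av E\le C(\delta+\av\Sigma)$. Hence
\begin{equation}\label{eq:i1}
\av\cE\le C\beta^{-3}(\delta+\av\Sigma),\qquad \av\Theta\le C\beta R(\delta+\av\Sigma).
\end{equation}

{\bf Step 2: transversal interactions.} Let $j<k$. From \eqref{eq:len} we get an inequality in divergence form for $\rho_j(t,x)\rho_k(t,x')$. Test it with
\[
\omega(t,x)\,\mathbf 1_{x>x'}\,\bigl(1-(x-x')/R\bigr)_+ .
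\]
The jump on the diagonal produces a dissipation of at least $(c_k-c_j-4a)\av{\rho_j\rho_k}$. The other derivatives of the weight are $O(\omega/R)$ and are supported in $|x-x'|\le R$. There $\omega(t,x)$ and $\omega(t,x')$ are comparable, and each density has mass $O(\delta)$ by \eqref{eq:H}. Thus
\begin{equation}\label{eq:i2}
\av\Upsilon\le C\delta(\delta+\av\Sigma).
\end{equation}

{\bf Step 3: area.} Fix $i$ and drop it from the notation. On $\ell^2\otimes\ell^2$ let $\sS_1=\sS\otimes I$ and $\sS_2=I\otimes\sS$, and put
\[
W(t,x,x')=(\sS_1-\sS_2)\,P(t,x)\otimes P(t,x').
\]
Primes will denote values at $(t,x')$. By \eqref{eq:steep}, $|W|\le3(\Theta\rho'+\rho\Theta')$. By \eqref{eq:P},
\begin{gather*}
W_x=\cM(y,\sS_1)W+O(\Sigma\rho'),\qquad W_{x'}=\cM(y',\sS_2)W+O(\rho\Sigma'),\\
W_t+(c_i+\sS_1)W_x+(c_i+\sS_2)W_{x'}=O(\Sigma\rho'+\rho\Sigma').
\end{gather*}
Apply Lemma \ref{lem:key} in each variable, and write $J_1,J_2,E_1$ for the functions associated with $\sS_1,\sS_2$. We obtain
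\[
\partial_t|W|+\partial_x(c_i|W|+J_1)+\partial_{x'}(c_i|W|+J_2)+cE_1(W)\le C(\Sigma\rho'+\rho\Sigma').
\]
Testing with $\omega(t,x)(1-|x-x'|/R)_+$ gives
\begin{equation}\label{eq:area}
\int_T^{t_1}\!\!\iint_{|x-x'|\le1}\omega\,E_1(W)\,dx\,dx'\,dt\le C\delta\bigl(R^{-1}\av\Theta+\av\Sigma\bigr).
\end{equation}

The tensor $W^0=W(t,x,x)$ is antisymmetric, and $|W^0|=\sqrt2\rho^2\nu$. Its row of index $0$ therefore carries at most half of $|W^0|^2$. So $|\sS_1W^0|\ge a|W^0|/\sqrt2$. For $|x'-x|\le r_0\le1$, the equation in $x'$ gives
\[
|W-W^0|\le Cr_0(|W^0|+\rho\Sigma).
\]
By \eqref{eq:steep}, $|\sS_1W|\le\frac a4|W|+CE_1(W)$. For a small fixed $r_0$, these three inequalities imply
\[
\rho^2\nu\le CE_1(W)+C\rho\Sigma\qquad\text{whenever }|x'-x|\le r_0 .
\]
Average in $x'$ and use \eqref{eq:area}, \eqref{eq:i1} and $\rho\le C\delta$. This gives
\begin{equation}\label{eq:i3}
\av{\rho_i^2\nu_i}\le C\delta(\beta\delta+\av\Sigma).
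\end{equation}

{\bf Final step.} From \eqref{eq:i1}, \eqref{eq:i2} and \eqref{eq:i3}, we get $\av\Omega\le C\delta(\beta\delta+\av\Sigma)$. By \eqref{eq:source}, $\Sigma\le C(\Upsilon+\Omega)$, so $\av\Sigma\le C\delta(\delta+\av\Sigma)$. Since $\av\Sigma$ is finite and $\delta$ is small, $\av\Sigma\le C\delta^2$. The other bounds follow.
\end{proof}

\section{Decay of positive waves}\label{sec:ole}

\begin{proposition}[Oleinik inequality]\label{prop:ole}
For every $M$ there are $\kappa_0,C>0$ such that \eqref{eq:H}, with $\kappa\le\kappa_0$, implies
\[
\sup_{|I|=R}\int_I\Bigl(\partial_xv_i(4T,x)-\frac1T\Bigr)_+dx\le C\kappa^{1/16}\delta,\qquad i=1,\dots,m.
\]
\end{proposition}

\begin{proof}
Fix $i$. Put $\gamma=\beta^{1/2}$, $\rho_\perp=\sum_{k\ne i}\rho_k$ and $\cD_i=\partial_t+(c_i+\sS)\partial_x$. We work on $2T\le t\le4T$.

{\bf Step 1: normalization.} Let $\tilde P=\phi P_i$, where $\phi=1+\sum_{k\ne i}\phi_kv_k$. Then
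\[
\cD_i\tilde P=\phi\,\cD_iP_i+\phi_tP_i+\phi_x(c_i+\sS)P_i .
\]
The last two terms have the form $\cQ[H^i]$. By \eqref{eq:Qlead}, their sum is $\sum_{k\ne i}\phi_k(c_i-c_k)p_ip_k\be_0+O(\Omega)$. We choose the constants $\phi_k$ so as to cancel the entries of index $0$ of the vectors $\mathbf c_{ik}$ in \eqref{eq:source}. Let $\cM=\cM_i+\phi_x/\phi$. This function satisfies the hypothesis of Lemma \ref{lem:key}, since $|\phi_x|\le C\kappa\delta$. We have
\begin{equation}\label{eq:o1}
(\cD_i\tilde P)_0=O(\Omega),\qquad |\cD_i\tilde P|+|\tilde P_x-\cM(y,\sS)\tilde P|\le C(\rho_i\rho_\perp+\Omega).
\end{equation}

{\bf Step 2: a substitute for the constant $1$.} Let $z=\lambda_i(v)-c_i=O(\delta)$ and
\[
V=\psi\,\be_z,\qquad \psi=1-\sum_{k\ne i}\frac{\partial_k\lambda_i(0)}{c_i-c_k}\,v_k .
\]
Since $\sS\be_z=z\be_z$, we have $\cD_iV=V_t+(\lambda_i(v)V)_x$. By \eqref{eq:grad} and $\partial_i\lambda_i(0)=\partial_i^2f_i(0)=1$, its entry of index $0$ is $p_i+O(\Theta)$.

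Next, $V$ is the $i$-th component of $H=\psi\,\be_z\otimes U'(v)r_i(v)$. At $u=U(v)$, both $G'(u)H$ and $\pi(F'(u)-c_i-\sS)H$ vanish. Moreover,
\begin{equation}\label{eq:noneq}
|u-U(v)|\le C|G(u)|\le C|\nabla u| .
\end{equation}
So Lemma \ref{lem:center} applies to $H$ with $\Delta=C\|\chi_0\nabla u\|_{2,y}$, which is estimated by \eqref{eq:grad}. Altogether,
\begin{equation}\label{eq:o2}
(\cD_iV)_0=p_i+O(\Theta),\qquad |\cD_iV|+|V_x-\cM(y,\sS)V|\le C(\rho_i+\rho_\perp+\Theta).
\end{equation}

{\bf Step 3: the functional.} In $\ell^2\oplus\ell^2$, with $\sS$ acting on both factors, let
\[
Z=\bigl((t-2T)\tilde P-V,\ \gamma T\tilde P\bigr),\qquad \be_*=(\be_0,0),\qquad \Psi=|Z|+\langle\be_*,Z\rangle\ge0 .
\]
Then
\begin{equation}\label{eq:Zsize}
c\gamma(1+T\rho_i)\le|Z|\le C(1+T\rho_i),\qquad |\sS Z|\le C(\delta+T|\sS P_i|).
\end{equation}
Put $h=\cD_iZ$ and $g=Z_x-\cM(y,\sS)Z$. By \eqref{eq:o1} and \eqref{eq:o2},
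\begin{equation}\label{eq:hg}
|h|+|g|\le C\bigl((1+T\rho_i)\rho_\perp+\rho_i+\Theta+T\Omega\bigr).
\end{equation}
The two entries of $h$ with index $0$ are $O(\Theta+T\Omega)$, because $\phi p_i$ cancels the leading term of $(\cD_iV)_0$. The remaining entries of $\hat Z$ have norm $|\sS\hat Z|/a$. Hence
\begin{align*}
|\langle\hat Z+\be_*,h\rangle|+|g||\sS\hat Z|
&\le C(\Theta+T\Omega)+\frac C\gamma\Bigl(\delta(\rho_i+\rho_\perp)+|\sS P_i|+T\rho_\perp|\sS P_i|\Bigr)\\
&\le\frac C\gamma(\Theta+T\Omega).
\end{align*}
In the last step we used $|\sS P_i|\le3\beta\rho_i+\cE$ and $\rho_\perp\le C\kappa\delta$. Lemma \ref{lem:key} now gives
\begin{equation}\label{eq:Psi}
\Psi_t+c_i\Psi_x+\partial_x\bigl(J(Z)+\langle\be_*,\sS Z\rangle\bigr)+cE(Z)\le C\gamma^{-1}(\Theta+T\Omega).
\end{equation}

{\bf Step 4: localization.} We have $\cM(y,z)=\cM(y,0)-(d_i^{-1}+O(\delta))z+O(z^2)$ and $\cM(y,0)=O(\delta)$. Therefore
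\[
\sS Z=d_i\cM(y,0)Z-d_iZ_x+O(\delta|\sS Z|+|\sS^2Z|+|g|).
\]
Let $\sigma,\nu,\varsigma$ now refer to $Z$, and note that $|\sS^2\hat Z|\le\sigma^2+2a\nu$. Taking the scalar product with $\hat Z+\be_*$, we get
\[
J(Z)+\langle\be_*,\sS Z\rangle=d_i\cM(y,0)\Psi-d_i\Psi_x+O\bigl(|Z|(\delta^2+\varsigma^2+\nu)+|g|\bigr).
\]

Test \eqref{eq:Psi} with $\varpi=\exp\bigl(-\sqrt{1+(x-x_0-c_it)^2/R^2}\bigr)$, where $x_0$ is arbitrary. We have $|\varpi_x|\le\varpi/R$ and $|\varpi_{xx}|\le C\varpi/R^2$. By \eqref{eq:H}, both $R^{-2}$ and $\delta^2/R$ are at most $\kappa/T$, and $\delta/R=1/T$. Young's inequality gives $CR^{-1}|Z|(\varsigma^2+\nu)\le cE(Z)+C'R^{-2}|Z|$. Thus
\[
\frac d{dt}\int\varpi\Psi\,dx\le\frac CT\int\varpi\Psi\,dx+C\int\varpi\,\Xi\,dx,\qquad
\Xi=\frac{\Theta+T\Omega}\gamma+\frac{\kappa|Z|}T+\frac{|g|}R .
\]
Extend $\Xi$ by zero to $t<2T$. Since $\delta^2T=\delta R$, Proposition \ref{prop:int}, \eqref{eq:Zsize} and \eqref{eq:hg} give $\av\Xi\le C\gamma\delta R$.

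Cover $[2T,4T]$ by $O(1/\delta)$ intervals of length $R$. On each of them, $\varpi\le C\omega$ for a suitable $(t_1,x_1)$. Hence $\iint\varpi\,\Xi\le C\gamma R$. At $t=2T$ we have $\Psi\le|V|-\psi+\gamma T|\tilde P|\le C(\delta+\gamma T\rho_i)$, so $\int\varpi\Psi\,dx\le C\gamma R$. By Gronwall's lemma,
\begin{equation}\label{eq:Psiend}
\sup_{|I|=R}\int_I\Psi(4T,x)\,dx\le C\gamma R .
\end{equation}

{\bf Final step.} Let $t=4T$ and $|I|=R$. Since $\Psi\ge2(2T\phi p_i-\psi)_+$, estimate \eqref{eq:Psiend} gives
\[
\int_I(p_i-1/T)_+\,dx\le C\gamma\delta .
\]
Next, $|\sS Z|^2\le a^2(|Z|^2-\langle\be_*,Z\rangle^2)\le2a^2|Z|\Psi$. Also $T|\sS P_i|\le|\sS Z|+C\delta$ and $\int_I|Z|\le CR$. By the Cauchy--Schwarz inequality, $\int_I|\sS P_i|\le C\gamma^{1/2}\delta$, and this holds for every $i$. By Lemma \ref{lem:alg}, $\int_I\Sigma\le C\kappa\delta$. Finally, \eqref{eq:dec} and \eqref{eq:P} give
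\[
\partial_xv_i=p_i+O\Bigl(\sum_j(\delta\rho_j+|\sS P_j|)+\Sigma\Bigr).
\]
Since $\gamma^{1/2}=\kappa^{1/16}$, the proposition follows.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Let $\|u_0\|_{H^3_\ul}\le\eta$ with $\eta>0$, and let $K>1$. For Theorem \ref{th:1} set $\vartheta=0$ and $\delta(t)=K\eta$. For Theorem \ref{th:2} set
\[
\vartheta=\frac1{q+1},\qquad \delta(t)=K\min\{\eta,(N^q/t)^\vartheta\}.
\]
In both cases $\vartheta<1/2$, $\delta(t)$ is nonincreasing and $t^\vartheta\delta(t)$ is nondecreasing. We claim that there is a large $K$, depending only on the system and on $\vartheta$, such that for $\eta\le K^{-2}$ and all $t$,
\begin{equation}\label{eq:boot}
\|u(t)\|_{H^3_\ul}<\delta(t),\qquad \sup_{|I|=t\delta(t)}\int_I|v_x(t,x)|\,dx<12m\,\delta(t).
\end{equation}
The first bound gives global existence, the first estimate in \eqref{eq:th1} and Theorem \ref{th:2}. The second bound and Lemma \ref{lem:slave} give the second estimate in \eqref{eq:th1}.

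Suppose the claim is false. Then there is a sequence of solutions with $K\to\infty$ and $K\eta\to0$, each having a first time $T_*>0$ at which one of the inequalities \eqref{eq:boot} becomes an equality. We omit the index of the sequence, pass freely to subsequences, and put $\delta_*=\delta(T_*)\to0$.

{\bf Step 1: $\delta_*^2T_*\to\infty$.} Suppose that $\delta_*^2T_*$ stays bounded. If $\delta_*<K\eta$, then $T_*\ge1$ and $\delta_*^2T_*\ge K^2$, which is excluded. So $\delta(t)=K\eta$ on $[0,T_*]$. By Lemma \ref{lem:short}, the two left sides of \eqref{eq:boot} at time $T_*$ are at most $C\eta$ and $C\eta\,\delta_*T_*^{1/2}$. Both are $o(\delta_*)$, a contradiction.

{\bf Step 2: the variation.} Apply Lemma \ref{lem:short} on the time interval of length $\min\{t/2,\delta(t)^{-2}\}$ that ends at $t$, and then Lemma \ref{lem:slave}. This gives
\begin{equation}\label{eq:Gsup}
\cG(t,x)\le C\bigl(\delta(t)^2+\delta(t)t^{-1/2}+e^{-bt/4}\bigr),\qquad 0<t\le T_* .
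\end{equation}
Fix $\tau\in(0,1)$. For $\tau T_*/4\le t\le T_*$, estimates \eqref{eq:Gsup} and \eqref{eq:boot} and Lemma \ref{lem:slave} yield
\begin{equation}\label{eq:Gtau}
\cG\le C_\tau\delta_*^2,\qquad \sup_{|I|=\delta_*T_*}\int_I\cG\,dx\le C_\tau\delta_* .
\end{equation}
So for every $t\in[\tau T_*,T_*]$, hypothesis \eqref{eq:H} holds with $T=t/4$, $\delta=\delta(t/4)$, $M=M(\tau)$ and $\kappa\to0$. By Proposition \ref{prop:ole}, uniformly for such $t$,
\begin{equation}\label{eq:ole}
\sup_{|I|=\delta_*T_*}\int_I(\partial_xv_i-4/t)_+\,dx=o(\delta_*).
\end{equation}
At $t=T_*$ it follows that
\[
\int_I|\partial_xv_i|\le2\int_I(\partial_xv_i)_++2\|v_i\|_{L^\infty}\le(10+o(1))\delta_* .
\]
So the second inequality in \eqref{eq:boot} is strict at $T_*$, and $\|u(T_*)\|_{H^3_\ul}=\delta_*$. By \eqref{eq:Gtau} and \eqref{eq:noneq}, $\|u_x\|_{H^2_\ul}+\|w\|_{L^\infty}=O(\delta_*^2)$ at that time. Hence, for some $i$ and $x_*$,
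\begin{equation}\label{eq:peak}
|v_i(T_*,x_*)|\ge c\,\delta_* .
\end{equation}

{\bf Step 3: rescaling.} We take a weakly nonlinear limit, in the spirit of \cite{DM}. For $0\le s\le1$ let
\[
V(s,\xi)=\delta_*^{-1}v\bigl(sT_*,\ x_*+c_i(s-1)T_*+\delta_*T_*\xi\bigr).
\]
Then $|V|\le s^{-\vartheta}$. With $\Phi_k=\frac12f_k''(0)(V,V)$, the equation for $v$ and \eqref{eq:noneq} give
\begin{equation}\label{eq:resc}
\partial_sV_k+\partial_\xi\Bigl(\frac{c_k-c_i}{\delta_*}V_k+\Phi_k+\epsilon_k\Bigr)=0,\qquad
|\epsilon_k|\le CK\eta|V|^2+C\delta_*^{-2}\cG .
\end{equation}

For $s\ge\tau$, \eqref{eq:Gtau} shows that $\partial_\xi V(s)$ is bounded in $L^1_{\rm loc}$ and that $\epsilon_k$ is bounded. It also shows that $\delta_*^{-2}\cG$ is $O((\delta_*^2T_*)^{-1})$ in $L^1_{\rm loc}(d\xi)$. By \eqref{eq:Gsup},
\[
\int_0^\tau\sup_\xi|\epsilon_k|\,ds\le C\tau^{1-2\vartheta}+o(1).
\]
Hence $\epsilon_k\to0$ in $L^1_{\rm loc}([0,1]\times\R)$.

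At $s=0$, for every interval $J$, the hypotheses on $u_0$ give
\[
\Bigl|\int_JV(0,\xi)\,d\xi\Bigr|\le
\begin{cases}K^{-1}|J|&\text{if }\delta_*=K\eta,\\ K^{-1}|J|^{1-1/q}&\text{otherwise.}\end{cases}
\]
So $V(0)\to0$ in distributions.

{\bf Step 4: the limit.} For $s\ge\tau$, the function $V_i$ is locally bounded in $BV$ in $\xi$, and $\partial_sV_i$ is bounded in $W^{-1,\infty}$. Hence $V_i\to\bar V$ in $C([\tau,1];L^1_{\rm loc})$ for every $\tau>0$.

Let $k\ne i$. Multiplying \eqref{eq:resc} by $\delta_*$ shows that $\partial_\xi V_k\to0$ in distributions on $s>0$. Multiplying it by $\delta_*V_k$ shows the same for $\partial_\xi(V_k^2)$, since $\Phi_k+\epsilon_k$ is locally bounded and $\partial_\xi V_k$ is locally bounded in $L^1$. So the weak limits of $V_k$ and $V_k^2$ depend only on $s$.

By {\bf N}, $\Phi_i-V_i^2/2$ is a linear combination of the terms $V_iV_k$ and $V_k^2$ with $k\ne i$. Together with \eqref{eq:ole}, this gives
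\[
\partial_s\bar V+\partial_\xi\bigl(\tfrac12\bar V^2+\ell(s)\bar V\bigr)=0,\qquad \partial_\xi\bar V\le4/s,\qquad |\bar V|+|\ell|\le Cs^{-\vartheta}.
\]
Since $2\vartheta<1$, Step 3 also shows that $\bar V(s)\to0$ in distributions as $s\to0$.

A translation by $\int_0^s\ell$ removes $\ell$. Then $\bar V$ solves Burgers' equation and satisfies Oleinik's condition. Let $Y$ be a potential, with $Y_\xi=\bar V$ and $Y_s=-\bar V^2/2$. As $s\to0$, $Y(s)$ converges uniformly, and the limit is constant. For $s\ge\tau$, $Y$ is given in terms of $Y(\tau)$ by the Hopf--Lax formula \cite{Daf}, which does not increase the oscillation. Thus $\bar V=0$.

In particular $V_i(1,\cdot)\to0$ in $L^1_{\rm loc}$. By \eqref{eq:ole}, for every fixed $h\in(0,1)$,
\[
\frac1h\int_0^hV_i(1,\xi)\,d\xi-4h-o(1)\le V_i(1,0)\le\frac1h\int_{-h}^0V_i(1,\xi)\,d\xi+4h+o(1).
\]
Hence $V_i(1,0)\to0$. This contradicts \eqref{eq:peak} and proves \eqref{eq:boot}.
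\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
The function $u(t,x)=u^\varepsilon(\varepsilon t,\varepsilon x)$ solves \eqref{eq:main}. The $L^\infty$ bound and the second estimate in \eqref{eq:th1} are invariant under this scaling, and they give compactness in $L^1_{\rm loc}$. By \eqref{eq:noneq},
\[
\int_I|u^\varepsilon-U(\pi u^\varepsilon)|\,dx\le C\varepsilon(\eta+|I|/t).
\]
We can therefore pass to the limit in the first $m$ equations, including the initial condition.

Let $(\mathsf h,\mathsf q)$ be an entropy pair with $\mathsf h''(0)>0$. The matrix $\mathsf h''(0)$ symmetrizes $\Lambda$, so it is diagonal. With $r=\pi F(u)-f(v)$,
\[
\partial_t\mathsf h(v)+\partial_x\bigl(\mathsf q(v)+\mathsf h'(v)r\bigr)=\mathsf h''(v)(v_x,r).
\]
By \eqref{eq:boot}, \eqref{eq:Gsup} and Lemma \ref{lem:slave}, hypothesis \eqref{eq:H} holds for all large $T$, with $\delta=K\eta$, $\kappa=C\delta$ and a fixed $M$. The last $n-m$ equations of \eqref{eq:main} give
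\[
r=-Dv_x+O(|\nabla w|+\delta|\nabla u|),
\]
with $D$ as in \eqref{eq:eig}. On $[2T,4T]$ we use \eqref{eq:grad}, the positivity of the $D_{jj}$, and the bound $\rho_j^2\le2p_j^2+C\kappa\delta\,\cE$, which follows from \eqref{eq:steep}. For small $\eta$ we obtain
\[
\mathsf h''(v)(v_x,r)\le-c\sum_jp_j^2+C\beta\sum_j\rho_j^2+C\Upsilon+C\kappa\delta\,\cE\le C(\Upsilon+\Omega).
\]
By Proposition \ref{prop:int}, the right side has integral $O(1+L)$ over $[2T,4T]\times[-LT,LT]$. In the original variables, the positive part of the entropy production therefore has mass $O(\varepsilon)$ on compact subsets of $t>0$. The entropy inequality follows in the limit.
\end{proof}

\section*{Appendix}

\subsection*{The damping estimate}

\begin{proof}[Proof of Lemma \ref{lem:damp}]
Replacing $h$ by $\varphi h$ adds to $\cL$ a term of order zero whose coefficient is $O(b)$ in $W^{2,\infty}$. We write $h,g$ for $\varphi h,\varphi g$.

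Let $Q_l(u)$ be the eigenprojections of $F'(u)$, which are smooth by {\bf A}. By \eqref{eq:hf}, there is a scalar product for which the ranges of the $Q_l=Q_l(0)$ are orthogonal and each $Q_l(B+B^T)Q_l$ is positive definite on $\operatorname{ran}Q_l$. The matrix $S(u)=\sum_lQ_l(u)^TQ_l(u)$ symmetrizes $F'(u)$, and $S(0)=I$. Following \cite{SK}, introduce the skew-symmetric matrix
\[
K=\sum_{l\ne l'}(a_l-a_{l'})^{-1}Q_l(B+B^T)Q_{l'} .
\]
Then $B+B^T+KA-AK=\sum_lQ_l(B+B^T)Q_l>0$. For large $L$, the functional
\[
\mathcal N=\int\Bigl(\langle S(u)\partial_x^sh,\partial_x^sh\rangle+\langle K\partial_x^{s-1}h,\partial_x^sh\rangle+L|h|^2\Bigr)dx
\]
is equivalent to $\|h\|_{H^s}^2$.

Let $\delta$ bound $\|u\|_{H^3_\ul}+\|u_t\|_{L^\infty}$. Differentiate the equation and integrate by parts. For the term containing $\partial_x^3(F'(u))$, use $\|kh\|_{L^2}\le C\|k\|_{L^2_\ul}\|h\|_{H^1}$. We obtain
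\[
\mathcal N'\le-c\|\partial_x^sh\|_{L^2}^2+C(\delta+b)\|h\|_{H^s}^2+C\|h\|_{H^s}\bigl(\|h\|_{H^{s-1}}+\|g\|_{H^s}\bigr).
\]
By interpolation, $\mathcal N'+c\,\mathcal N\le C(\|h\|_{L^2}^2+\|g\|_{H^s}^2)$. The lemma follows.
\end{proof}

\subsection*{The center direction}

\begin{proof}[Proof of Lemma \ref{lem:center}]
By {\bf C}, the matrix $A_z(u)=F'(u)-c_i-z$ is invertible for small $u$ and $z$. Let $\mathsf B(u,z)$ be the lower right $(n-m)\times(n-m)$ block of $-G'(u)A_z(u)^{-1}$. The first $m$ rows of $B$ vanish, so
\[
\det\bigl(B+\zeta(A-c_i-z)\bigr)=\det A_z(0)\cdot\zeta^m\det\bigl(\zeta-\mathsf B(0,z)\bigr).
\]
For $z=0$ and $\zeta\in i\R\setminus\{0\}$, the left side is nonzero by {\bf D}. Near $\zeta=0$, by \eqref{eq:eig}, it is a nonvanishing multiple of
\[
\zeta^m\prod_j\bigl(c_j-c_i-z-d_j\zeta+O(\zeta^2)\bigr).
\]
Hence, for small $z$, the matrix $\mathsf B(0,z)$ has a simple eigenvalue $\cM_i^0(z)=-z/d_i+O(z^2)$, and its other eigenvalues stay away from the imaginary axis.

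We use a basis of $\mathbb C^{n-m}$, holomorphic in $z$ and real for real $z$, in which $\mathsf B(0,z)=\operatorname{diag}(\cM_i^0(z),\mathsf B'(z))$. Let $\mathsf B_{jk}$ be the corresponding blocks of $\mathsf B(u,z)$. For $|z|<a_0$ with $a_0$ small, the matrix $\mathsf B'(z)-\cM_i^0(z)$ is uniformly hyperbolic. The contraction principle gives a unique small bounded solution $\mathsf w=O(\delta)$ of
\[
\mathsf w_x=\mathsf B_{21}+\mathsf B_{22}\mathsf w-\mathsf w\mathsf B_{11}-\mathsf w\mathsf B_{12}\mathsf w,\qquad x\in\R .
\]
It is holomorphic in $z$ and real for real $z$. If $n-m=1$, then $\mathsf w$ is absent. Define
\[
\tilde{\mathsf r}=A_z(u)^{-1}\bigl(0,(1,\mathsf w)\bigr),\qquad \mathsf r_i=\frac{\tilde{\mathsf r}}{e_i^T\pi\tilde{\mathsf r}},\qquad
\cM_i=-e_i^T\pi A_z(u)^{-1}\bigl(G'(u)+\partial_x(F'(u))\bigr)\mathsf r_i .
\]
At $u=0$ and $z=0$, the vector $\tilde{\mathsf r}$ is a nonzero multiple of $\iota e_i$, because $\pi(A-c_i)\iota e_i=0$ and $B\iota e_i=0$. So $\mathsf r_i$ is well defined. For $u\equiv0$ these formulas give $\cM^0_i$ and a function $\mathsf r_i^0=\iota e_i+O(z)$. In general they differ from these by $O(\delta)$. All these functions can be evaluated at $z=\sS$ through their Taylor series.

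Now let $H$ be as in the statement, and write $A_\sS(u)H=(Y_0,(Y_1,Y_2))$. Put $\Delta'=\Delta e^{c_0|x'-x|}$. By hypothesis,
\[
Y_0=O(\Delta'),\qquad \partial_{x'}(Y_1,Y_2)=\mathsf B(u,\sS)(Y_1,Y_2)+O(\Delta').
\]
By the equation for $\mathsf w$, the bounded function $X=Y_2-\mathsf wY_1$ satisfies
\[
\partial_{x'}X=(\mathsf B_{22}-\mathsf w\mathsf B_{12})X+O(\Delta').
\]
The coefficient is within $O(a_0+\delta)$ of the hyperbolic matrix $\mathsf B'(0)$. The Green function of $\partial_{x'}-\mathsf B'(0)$ decays exponentially. So $X=O(\Delta')$ if $a_0$ and $c_0$ are small.

At $x'=x$ we conclude that $H=\tilde{\mathsf r}(y,\sS)Y_1+O(\Delta)$, and hence $H=\mathsf r_i(y,\sS)P+O(\Delta)$. Inserting this in
\[
H_x=-A_\sS(u)^{-1}\bigl(G'+\partial_xF'\bigr)H+O(\Delta)
\]
gives the equation for $P$.
\end{proof}

\end{document}
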